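\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oW}{\overline W}

\begin{document}

\title{All Ramsey exponents in the maximum norm are one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n_\infty;\M)$ be the least number of colors in a coloring of $\R^n$ with no monochromatic max-norm copy of a finite metric space $\M$. We determine the exponential growth rate of this quantity for every $\M$ with at least two points: its base is the reciprocal of an extremal density on the real line. It follows that the base is at least $k/(k-1)$ for every $k$-point space, which is best possible, and that the base of a Cartesian product is the minimum of the bases of its factors. The latter solves a problem of Frankl, Kupavskii, and Sagdeev.
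\end{abstract}
\textbf{MSC classification codes:} 05D10, 52C10

\section{Introduction}

Geometric Ramsey theory asks which configurations must appear in one color when a space is colored with few colors. It goes back to Nelson's problem on the chromatic number of the plane, whose history is told in \cite{Soi}. Erd\H os et al.\ \cite{EGMRSS} replaced the pair of points in that problem by an arbitrary configuration. In Euclidean space, the number of colors grows exponentially with the dimension for a pair of points, as shown by Frankl and Wilson \cite{FW}, and for simplices and bricks, as shown by Frankl and R\"odl \cite{FR}.

We work in the space $\R^n_\infty$, that is, in $\R^n$ with the norm $\|x\|_\infty=\max_i|x_i|$. Let $\M=(M,\rho)$ be a finite metric space with at least two points. A \emph{copy} of $\M$ is a subset isometric to it, and $\chi(\R^n_\infty;\M)$ is the least number of colors in a coloring of $\R^n_\infty$ with no monochromatic copy of $\M$.

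Kupavskii and Sagdeev \cite{KS} proved that $\chi(\R^n_\infty;\M)$ always grows exponentially. They embed $\M$ in a Cartesian product of \emph{batons}, that is, finite subsets of the line, and apply the product theorem of \cite{FR}. The resulting base depends on the distances of $\M$ and deteriorates with each factor. Frankl, Kupavskii, and Sagdeev \cite{FKS} then found the exact base for batons and for products of arithmetic progressions. They asked whether the base of a product of two batons is always the smaller of the two bases \cite[Problem~1]{FKS}. To our knowledge, the base was not known for general triangles, and $\chi(\R^n_\infty;\M)^{1/n}$ was not known to converge for general $\M$. For triangles in the plane, see \cite{NS,Sag}.

There is a natural source of colorings. Call a set $U\subset\R$ \emph{$\M$-avoiding} if there are distinct $y,y'\in M$ such that no $1$-Lipschitz map $f\colon M\to U$ satisfies $|f(y)-f(y')|=\rho(y,y')$. The coordinates of an isometric embedding are $1$-Lipschitz, and each distance is attained by one of them. Hence no power $U^n$ of an $\M$-avoiding set contains a copy of $\M$. Conversely, if $U$ is not $\M$-avoiding, then one map for each pair gives a copy of $\M$ in $U^{\binom{|M|}2}$.

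Let $\delta(\M)$ be the supremum of the densities of $\M$-avoiding sets that are periodic and consist of finitely many intervals per period. Our main result says that the powers of such sets are asymptotically the best color classes.

\begin{Theorem}\label{T1}
For every finite metric space $\M$ with at least two points, we have
\[
\chi(\R^n_\infty;\M)=\big(\delta(\M)^{-1}+o(1)\big)^n\quad\text{as } n\to\infty.
\]
\end{Theorem}

Write $\chi_\M=1/\delta(\M)$. Theorem~\ref{T1} gives the optimal base in the theorem of \cite{KS} in terms of the number of points alone, and it answers the question of \cite{FKS} for arbitrary factors.

\begin{Corollary}\label{C1}
If $\M$ has $k\ge2$ points, then $\chi_\M\ge k/(k-1)$. Equality holds for $\{0,1,\dots,k-1\}$.
\end{Corollary}

\begin{Corollary}\label{C2}
For all finite metric spaces $\M_1,\M_2$ with at least two points, $\chi_{\M_1\times\M_2}=\min\{\chi_{\M_1},\chi_{\M_2}\}$.
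\end{Corollary}

Section~\ref{sec2} contains the main step: large subsets of a grid contain Cartesian powers of batons. We deduce Theorem~\ref{T1} in Section~\ref{sec3}. In Section~\ref{sec4} we prove the corollaries and compute the base for a family of triangles. Section~\ref{sec5} lists some open problems.

Throughout, Cartesian products carry the maximum metric, $[n]=\{1,\dots,n\}$, and logarithms are natural.

\section{Powers of batons}\label{sec2}

\begin{Theorem}\label{T2}
Let $S\subset\R$ be finite and let $r,t$ be positive integers. Suppose that $A\subset S^n$ contains no copy of $T^t$ for any $T\subset S$ with $|T|=r+1$. Then $|A|\le(r+o(1))^n$ as $n\to\infty$.
\end{Theorem}

The powers of an $r$-point set show that this is tight. Theorem~\ref{T2} is an isometric analogue of Sauer--Shelah type results for large alphabets, such as \cite{KM}, in which a grid only has to be a projection of $A$.

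The case $t=1$ is proved in \cite{FKS} by a chain argument, which can be phrased as follows. Write $x\prec_i x'$ if $x'_i-x_i=\|x'-x\|_\infty>0$. Every two points are comparable in one of these $n$ orders, so a point is determined by its $n$ ranks, and each rank takes at most $r$ values.

For $t\ge2$, long chains need not combine into a product. We therefore count only the steps of a chain that are typical within some box, since these can be made in several directions at once. The ranks now depend on the boxes, while the boxes have to be recovered from the ranks. We resolve this with a fixed point argument, in the spirit of Lipschitz games \cite{AS}.

\subsection{Entropy}

We write $H$, $I$ and $\TV$ for entropy, mutual information and total variation distance. A \emph{random direction} is a uniform element $i\in[n]$, independent of everything else. An \emph{$s$-random} subset $R_s\subset[n]$ contains each element independently with probability $s$. We abbreviate $(L_j)_{j\in R}$ to $L_R$.

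We use three standard facts. The first is Fano's inequality. If two random vectors $U,U'$ of length $n$ have at most $b$ possible values in each position and differ in at most $sn$ positions on average, where $s\le1$, then
\begin{equation}\label{fano}
H(U\mid U')\le sn\log(eb/s).
\end{equation}
The second is Pinsker's inequality: the laws of $L$ given $W$ and given $(W,\psi)$ are at average $\TV$-distance at most $I(L;\psi\mid W)^{1/2}$. The third is Russo's formula $\frac d{ds}\E f(R_s)=\sum_j\E[f(R_s\cup\{j\})-f(R_s\setminus\{j\})]$.

We also need a form of the pinning argument of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. For all finitely valued random variables $L_1,\dots,L_n,W,\psi$ and all $0<s\le1$,
\begin{equation}\label{pin}
\E_i\, I(L_i;\psi\mid W)\le \E_{i,R_s} I(L_i;L_{R_s}\mid W)+\frac{H(\psi\mid W)}{sn}.
\end{equation}
Indeed, by Russo's formula the derivative of $\E\, I(L_{R_u};\psi\mid W)$ in $u$ is at least $\sum_i\E\, I(L_i;\psi\mid W,L_{R_u})$. Hence this sum is at most $H(\psi\mid W)/s$ for some $u\le s$. It remains to use $I(L_i;\psi\mid W)\le I(L_i;L_{R_u}\mid W)+I(L_i;\psi\mid W,L_{R_u})$.

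\subsection{Two lemmas}

Fix a nonempty $A\subset S^n$ and an integer $\ell\ge1$, and let $\Omega=\{0,\dots,2^\ell-1\}$. A \emph{state} is a pair $z=(x,\omega)\in A\times\Omega^N$, and the entries of $\omega$ are its \emph{letters}. Let $Z=(X,\omega)$ be a uniformly random state. We regard functions of the state as random variables.

A family $F=(F_1,\dots,F_n)$ of such functions is \emph{$b$-local} if each $F_j$ takes at most $b$ values and the following holds for every fixed $x$. Each $F_j(x,\cdot)$ depends on at most $b$ letters, and each letter affects at most $b$ of these functions. The relevant letters may vary with $x$.

To \emph{mask} $F$ at rate $p$, where $p2^\ell$ is an integer, we append $n$ new letters $\omega'_1,\dots,\omega'_n$ to the state. We set $O_j=(0,x_j)$ if $\omega'_j<p2^\ell$, in which case $j$ is called \emph{masked}, and $O_j=(1,F_j)$ otherwise.

The first lemma says that, after a few positions are revealed, the set of plausible values of a label is essentially local and is insensitive to a small amount of further information.

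\begin{Lemma}\label{L1}
Let $b\ge|S|$ and $0<\eps<1$. There are $\beta,\gamma\in(0,1)$, depending only on $b$ and $\eps$, and an integer $b'$, depending only on $b,\eps,\ell$, with the following property.

Let $O$ be the masking of a $b$-local family $F$ at a rate $p\in[1/b,1/2]$. Let $L_1,\dots,L_n$ be functions on $A$ with at most $b$ values each. Then there are a set $R\subset[n]$ with $|R|\le\eps n$, sets $\widehat P_1,\dots,\widehat P_n$ determined by
\[
W=\big(O,(F_j,X_j,L_j)_{j\in R}\big),
\]
and a $b'$-local family of sets $P_1,\dots,P_n$ such that the following holds. If $\psi$ is any random variable with $H(\psi\mid W)\le\gamma n$ and $i$ is a random direction, then with probability at least $1-\eps$,
\begin{equation}\label{plaus}
L_i\in P_i=\widehat P_i\quad\text{and}\quad\Pr[L_i=u\mid W,\psi]\ge\beta\ \text{ for all }u\in P_i.
\end{equation}
\end{Lemma}

Let $\Sigma=\{|u-u'|:u,u'\in S\}$. For $\sigma\in\Sigma$, a \emph{$\sigma$-box} is a family $Y=(Y_1,\dots,Y_n)$ of functions of the state such that $Y_j$ is always a subset of $S$ that contains $x_j$ and has diameter at most $\sigma$. The second lemma produces ranks from boxes.

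\begin{Lemma}\label{L2}
Fix $S,r,t,\ell,b$ and $\xi>0$, let $n$ be large, and let $A$ be as in Theorem~\ref{T2}. For each $\sigma\in\Sigma$ let $Y^\sigma$ be a $b$-local $\sigma$-box. Let $O^\sigma$ be the masking at rate $2^{-\ell}$ of the family $F_j^\sigma=(Y_j^\tau)_{\tau\ge\sigma}$, with the same new letters for all $\sigma$.

Then there are a map $h\colon A\to\{0,\dots,r-1\}^n$, a function $\Psi$ of the state with $H(\Psi)\le\xi n$, and sets of states $E_1,\dots,E_n$ with $\E_i\Pr[Z\in E_i]\le\xi$ such that the following holds. If $z,z'\notin E_i$ have the same values of $O^\sigma$ and $\Psi$, and $x_i-x_i'=\sigma>0$, then $h_i(x)>h_i(x')$.
\end{Lemma}

Note that in this setting
\begin{equation}\label{nest}
O_j^\sigma\text{ determines }O_j^\tau\text{ for }\tau\ge\sigma,\quad\text{and}\quad O_j^\sigma(z)=O_j^\sigma(z')\text{ implies }|x_j-x_j'|\le\sigma.
\end{equation}
We first deduce Theorem~\ref{T2} from the two lemmas, and prove them afterwards.

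\subsection{The proof of Theorem \ref{T2}}

Let $\varphi(s)=s\log(C_0/s)$, where $C_0$ is large enough in terms of $S$ and $r$ for the applications of \eqref{fano} below. Fix $\eps>0$, and let $p\le1/2$ be a power of $1/2$ with $\varphi(p)\le\eps$. We will choose $\ell$ later, with $2^{-\ell}\le p$.

Let $K$ be the cube of all maps $g\colon A\to[0,r-1]^n$. For $g\in K$, let $V^g$ be the masking at rate $p$ of the family
\[
F_j^g(x,\omega)=\Big\lfloor\Big(1+\frac1{2r}\Big)g_j(x)+\frac{\omega_j}{8r2^\ell}\Big\rfloor\in\{0,\dots,r-1\}.
\]
It has the following three properties.
\begin{itemize}
\item[(V1)] $H(V^g)\le n(\log r+\eps)$, by \eqref{fano}.
\item[(V2)] If $g_i(x)-g_i(x')\ge1-\frac1{4r}$ and $x_i\ne x'_i$, then $V_i^g(z)\ne V_i^g(z')$. Indeed, the arguments of the two floors differ by at least $1$.
\item[(V3)] If $\|g-g'\|_\infty\le2^{-\ell}/(16r)$, then $H(V^g\mid V^{g'})\le n\varphi(2^{-\ell})$. Indeed, for given $x$ at most one value of $\omega_j$ makes $F^g_j$ and $F^{g'}_j$ differ.
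\end{itemize}

\begin{Proposition}\label{P1}
For each $\eps'>0$ there are $\gamma'>0$, independent of $\ell$ and $n$, and $b$, independent of $n$, such that the following holds for all $g$ and $\sigma$. If some $\sigma$-box $Y$ satisfies $H(Y\mid V^g)\le2\gamma' n$, then some $b$-local $\sigma$-box $Y'$ satisfies $H(Y'\mid V^g)\le\eps'n$.
\end{Proposition}
\begin{proof}
Apply Lemma~\ref{L1} to $V^g$ with $L_i=X_i$, $\psi=Y$ and a small error parameter $\eps''$, and put $\gamma'=\gamma/2$. Whenever \eqref{plaus} holds, we have $X_i\in P_i\subset Y_i$. Let $Y_i'=P_i$ if $P_i$ contains $X_i$ and has diameter at most $\sigma$, and let $Y'_i=\{X_i\}$ otherwise. This is a local $\sigma$-box, and $Y_i'=\widehat P_i$ with probability at least $1-\eps''$. Hence $H(Y'\mid V^g)\le H(W\mid V^g)+n\varphi(\eps'')\le2n\varphi(\eps'')$.
\end{proof}

Write $\Sigma=\{0=\sigma_0<\dots<\sigma_m\}$ and put $\gamma_0=\eps$. For $a=1,\dots,m$ in turn, choose an integer $k_a\ge65r^4$ with $\varphi(65r^4/k_a)\le\gamma_{a-1}/2$. Put $\eps_a=\gamma_{a-1}/(2k_a(m+3))$, and let $\gamma_a$ be the value of $\gamma'$ that Proposition~\ref{P1} gives for $\eps'=\eps_a$. Next choose $\ell$ and $\xi$ so that $\varphi(2^{-\ell})\le\min\{\gamma_a,\eps_a\}$ and $\xi\le\min\{\eps_a,k_a^{-2}\}$ for all $a$. Finally, let $b\ge2^{|S|}$ be large enough for all $m$ applications of Proposition~\ref{P1}, and let $n$ be large.

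For $g\in K$ and $\sigma\in\Sigma$, let $Y^{g,\sigma}$ be a $b$-local $\sigma$-box that minimizes $H(Y^{g,\sigma}\mid V^g)$. Lemma~\ref{L2} gives $O^{g,\sigma}$, $\Psi^g$, $E_i^g$ and $h^g\in K$. Triangulate $K$ by simplices of diameter at most $2^{-\ell}/(16r)$, and extend the map $g\mapsto h^g$ affinely from the vertices. By Brouwer's theorem, there is a point
\[
g^*=\sum_g\lambda_gh^g,
\]
where $\lambda$ is a probability distribution on the vertices of a simplex containing $g^*$. Write $V^*=V^{g^*}$.

We claim that for every $a=m,\dots,0$ there is a $\sigma_a$-box $Y$ with $H(Y\mid V^*)\le\gamma_an$. For $a=m$ take $Y_j=S$. Assume the claim for some $a\ge1$, and put $\sigma=\sigma_a$ and $k=k_a$.

Let $g$ be a vertex of our simplex. By (V3), $H(Y\mid V^g)\le2\gamma_an$. A $\sigma$-box is also a $\tau$-box for $\tau\ge\sigma$, so Proposition~\ref{P1} gives $H(Y^{g,\tau}\mid V^g)\le\eps_an$ for all $\tau\ge\sigma$. Adding the costs of $V^g$, of the masking and of $\Psi^g$, we get
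\begin{equation}\label{cheap}
H(O^{g,\sigma},\Psi^g\mid V^*)\le(m+3)\eps_an.
\end{equation}

Sample vertices $g^1,\dots,g^k$ independently from $\lambda$. Call a state $z$ \emph{bad for $i$} if it lies in $E_i^{g^s}$ for some $s$, or if the average of the $k$ numbers $h_i^{g^s}(x)$ differs from $g^*_i(x)$ by more than $\frac1{8r}$. By Chebyshev's inequality, we can fix the sample so that the proportion of bad pairs $(z,i)$ is at most $k\xi+64r^4/k\le65r^4/k$. Let $\Phi=(O^{g^s,\sigma},\Psi^{g^s})_{s\le k}$. By \eqref{cheap}, $H(\Phi\mid V^*)\le\gamma_{a-1}n/2$.

Suppose that $z,z'$ have the same value of $(V^*,\Phi)$ and are not bad for $i$. Then $|x_i-x_i'|\le\sigma$ by \eqref{nest}. If $x_i-x_i'=\sigma$, then Lemma~\ref{L2} gives $h_i^{g^s}(x)-h_i^{g^s}(x')\ge1$ for all $s$. Thus $g_i^*(x)-g^*_i(x')\ge1-\frac1{4r}$, which contradicts (V2). By symmetry, $|x_i-x_i'|\le\sigma_{a-1}$.

If $z$ is bad for $i$, put $Y'_i(z)=\{x_i\}$. Otherwise, let $Y_i'(z)$ be the set of values $x_i'$ over all states $z'$ that are not bad for $i$ and share $(V^*,\Phi)$ with $z$. Then $Y'$ is a $\sigma_{a-1}$-box, and by \eqref{fano},
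\[
H(Y'\mid V^*)\le H(\Phi\mid V^*)+n\varphi(65r^4/k)\le\gamma_{a-1}n.
\]
This proves the claim. A $0$-box determines $X$, so $\log|A|=H(X)\le H(V^*)+\gamma_0n\le n(\log r+2\eps)$. Theorem~\ref{T2} follows. \qed

\subsection{The proof of Lemma \ref{L1}}

Here $C$ denotes constants depending only on $b$ and $\eps$. Let $\Lambda\ge5$ be an integer that is large in terms of $b$ and $\eps$, and put $\beta=e^{-\Lambda}$ and $\gamma=e^{-8\Lambda}$. For $R\subset[n]$, let $W_R=(O,(F_j,X_j,L_j)_{j\in R})$. For a direction $i$ and a value $u$, both suppressed in the notation, set
\[
\mu_R=\Pr[L_i=u\mid W_R],\qquad G_R=\log(\mu_R+e^{-\Lambda})\in[-\Lambda,1].
\]
Let $\kappa(y)=\min\{y^2,|y|\}$.

\medskip\noindent\textbf{Step 1: the choice of $R$.}
The difference $\Delta_j=G_{R\cup\{j\}}-G_{R\setminus\{j\}}$ satisfies $\E e^{\Delta_j}=1$. Since $e^y-1-y\ge\kappa(y)/3$, we get $\E\kappa(\Delta_j)\le-3\E\Delta_j$. Let $s$ be uniform in $[\eps/8,\eps/4]$ and let $R$ be $s$-random. Integrating Russo's formula for $\E G_R$ gives
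\begin{equation}\label{drift}
\sum_j\E\kappa(\Delta_j)\le C\Lambda.
\end{equation}

Let $Z^v$ be obtained from $Z$ by resampling the letter $v$, which may be a masking letter. We claim that
\begin{equation}\label{energy}
\sum_v\E\kappa\big(G_R(Z)-G_R(Z^v)\big)\le C\Lambda.
\end{equation}
The \emph{status} of an index $j$ records whether $j\in R$ and whether $j$ is masked. The value $G_R(z)$ depends on the masking letters only through the statuses, and masking an index $j\in R$ does not change it. So we can make any given $j$ masked and outside $R$ by at most two changes of $G$, each of the form $\pm\Delta_j$.

Fix $X=x$ and $v$, and let $D$ be the set of the at most $b$ indices $j$ for which $v$ affects $O_j(x,\cdot)$. Once all $j\in D$ are masked and outside $R$, the value of $W_R$ is the same for $Z$ and $Z^v$. Hence $G_R(Z)-G_R(Z^v)$ is a sum of at most $4b$ terms $\pm\Delta_j$ with $j\in D$. Each term is evaluated at $(R,Z)$ or $(R,Z^v)$ with some statuses in $D$ altered.

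Given everything else, each assignment of statuses on $D$ has probability at least $(\eps/8b)^b$. Also $\kappa(y_1+\dots+y_k)\le k^2\max_l\kappa(y_l)$. Therefore
\[
\E\big[\kappa\big(G_R(Z)-G_R(Z^v)\big)\mid X=x\big]\le C\sum_{j\in D}\E[\kappa(\Delta_j)\mid X=x].
\]
Each $j$ is affected by at most $b+1$ letters, so \eqref{energy} follows from \eqref{drift}.

Next, $\E H(L_i\mid W_{R_s})$ is a decreasing function of $s$ with values in $[0,\log b]$. Thus, if $R'$ is an independent $\sqrt\gamma$-random set, then $\E\, I(L_i;L_{R'}\mid W_R)\le C\sqrt\gamma$. By Markov's inequality, we can fix $R$ with $|R|\le\eps n$ such that both this bound and \eqref{energy} hold on average over $i$ and $u$, with a larger $C$. From now on we omit the subscript $R$. By \eqref{pin} and Pinsker's inequality,
\begin{equation}\label{robust}
\E_i\,\E\sum_u\big|\Pr[L_i=u\mid W,\psi]-\mu\big|\le Ce^{-2\Lambda}\quad\text{whenever }H(\psi\mid W)\le\gamma n.
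\end{equation}

\medskip\noindent\textbf{Step 2: dependence on few letters.}
We adapt the proof of Friedgut's junta theorem \cite{Fri}. Fix $x,i,u$, and consider $f=G(x,\cdot)/\Lambda$ as a function of the letters. Put
\[
w=\frac1\Lambda\sum_v\E\big[\kappa\big(G(Z)-G(Z^v)\big)\mid X=x\big].
\]
The average of $w$ over $x,i,u$ is at most $C$. Write $\partial_vf(z)=\E[f(z)-f(z^v)]=a_v+c_v$, where $a_v$ is the contribution of the event $|G(z)-G(z^v)|>1$. Then $|a_v|\le2$, and
\[
\sum_v\|a_v\|_1\le w,\qquad\sum_v\|c_v\|_2^2\le w/\Lambda,\qquad\sum_v\|\partial_vf\|_2^2\le2w.
\]

Let $a^{\le\Lambda}$ denote the orthogonal projection of $a$ onto the span of the functions of at most $\Lambda$ letters. These functions have degree at most $\ell\Lambda$ in the binary digits of the letters. Bonami's inequality \cite[Chapter~9]{OD} states that $\|q\|_4\le3^{d/2}\|q\|_2$ for every function $q$ of degree at most $d$ on a uniform Boolean cube. By duality,
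\[
\|a_v^{\le\Lambda}\|_2^2\le3^{\ell\Lambda}\|a_v\|_{4/3}^2\le\sqrt2\cdot3^{\ell\Lambda}\|a_v\|_1^{3/2}.
\]
Let $\theta=(3^{\ell\Lambda+1}\Lambda)^{-2}$ and $J=\{v:\|a_v\|_1\ge\theta\}$, so that $|J|\le w/\theta$. The Efron--Stein orthogonal decomposition of $f$ gives
\[
\big\|f-\E[f\mid\omega_J]\big\|_2^2\le\frac1\Lambda\sum_v\|\partial_vf\|_2^2+\sum_{v\notin J}\big\|(\partial_vf)^{\le\Lambda}\big\|_2^2\le\frac{2w}\Lambda+\frac{2w}\Lambda+3^{\ell\Lambda+1}\sqrt\theta\,w=\frac{5w}\Lambda.
\]
Let $J_i(x)$ be the union of the sets $J$ over all $u$. Its average size is at most $C/\theta$.

\medskip\noindent\textbf{Step 3: removal of popular letters.}
Let $Q(x)$ be the set of letters that lie in more than $b'$ of the sets $J_i(x)$. Then $\E|Q(X)|\le Cn/(\theta b')$. Obtain $Z'$ from $Z$ by resampling the letters in $Q(X)$. For large $b'$, inequality \eqref{fano} gives $H(W(Z')\mid W(Z))\le\gamma n$.

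The pair $(Z,Z')$ is exchangeable, and $L_i$ has the same value at both states. By \eqref{robust}, both $\mu(Z)$ and $\mu(Z')$ are therefore close to $\Pr[L_i=u\mid W(Z),W(Z')]$. It follows that $\E|f(Z)-f(Z')|\le Ce^{-\Lambda}$, on average over $i$ and $u$.

Let $\tilde f=\E[f\mid\omega_{J_i(x)\setminus Q(x)}]$ if $|J_i(x)|\le b'$, and $\tilde f=0$ otherwise. Averaging over a set of letters is a contraction in $L^1$. So, for large $b'$, the last estimate and Step~2 give $\E|f-\tilde f|\le C/\sqrt\Lambda$. Consequently, there is a threshold $\lambda\in[-3/4,-1/2]$ such that the sets
\[
\widehat P_i=\{u:f\ge\lambda\}\quad\text{and}\quad P_i=\{u:\tilde f\ge\lambda\}
\]
differ with probability at most $C/\sqrt\Lambda$. The former is determined by $W$, and the latter form a $b'$-local family.

If $u\notin\widehat P_i$, then $\mu\le e^{-\Lambda/2}$, so $\Pr[L_i\notin\widehat P_i]\le be^{-\Lambda/2}$. If $u\in\widehat P_i$, then $\mu\ge2\beta$, so by \eqref{robust} the inequality in \eqref{plaus} fails on $\widehat P_i$ with probability at most $Ce^{-\Lambda}$. For large $\Lambda$ the three error probabilities sum to at most $\eps$. \qed

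\subsection{The proof of Lemma \ref{L2}}

Let $\eta>0$ be small in terms of $\xi$ and $S$, and put $c_r=\eta$. For $a=r,\dots,1$ in turn, put $\eps_a=\eta c_a/2$, let $\beta_a$ be the value of $\beta$ in Lemma~\ref{L1} for $\eps=\eps_a$, and put $c_{a-1}=\beta_a\eps_a$. Here Lemma~\ref{L1} is used with one constant $b$ that is large enough for all the families $O^\sigma$.

We define sets $B_i(T)\subset A$ for $T=\{u_0<\dots<u_a\}\subset S$, $0\le a\le r$, by induction on $a$. Let $B_i(\{u_0\})=\{x\in A:x_i=u_0\}$. For $a\ge1$, apply Lemma~\ref{L1} with $\eps=\eps_a$ to $O^{u_a-u_{a-1}}$, taking for $L_i$ the indicator of $B_i(T\setminus\{u_a\})$. Denote the outcome by $W^T$, $\widehat P_i^T$, $P_i^T$, and set
\[
B_i(T)=\big\{x\in A:\ x_i=u_a\text{ and }\Pr_\omega[1\in P_i^T(x,\omega)]\ge\eta\big\}.
\]

\begin{Proposition}\label{P2}
If $|T|=r+1$, $\E_i\Pr[X\in B_i(T)]\ge\eta$ and $n$ is large, then $A$ contains a copy of $T^t$.
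\end{Proposition}

We prove this in the next subsection, and now finish the proof of Lemma~\ref{L2}. Let $h_i(x)$ be the largest $a\le r-1$ such that $x\in B_i(T)$ for some $T$ of size $a+1$. Let $\Psi$ list the data $(F_j,X_j,L_j)_{j\in R}$ from all our applications of Lemma~\ref{L1}. Put $z$ in $E_i$ if, for some $T$ with $2\le|T|\le r+1$, one of the following holds:
\begin{itemize}
\item the statement $L_i\in P_i^T=\widehat P_i^T$ fails at $z$;
\item $x_i=\max T$ and $1\in P_i^T(z)$, but $x\notin B_i(T)$;
\item $|T|=r+1$ and $x\in B_i(T)$.
\end{itemize}
For a random direction, each of these events has probability at most $\eta$; for the last one we use Proposition~\ref{P2}. So the bounds on $E_i$ and $H(\Psi)$ hold when $\eta$ is small.

Let $z,z'$ be as in the lemma. Take $T'$ of size $h_i(x')+1$ with $x'\in B_i(T')$, and let $T=T'\cup\{x_i\}$. The last gap of $T$ is $\sigma$, so $W^T(z)=W^T(z')$. Hence $1\in\widehat P_i^T(z')=\widehat P_i^T(z)=P_i^T(z)$. Since $z\notin E_i$, we get $x\in B_i(T)$ and then $|T|\le r$. Thus $h_i(x)>h_i(x')$. \qed

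\subsection{The proof of Proposition \ref{P2}}

Write $T=\{u_0<\dots<u_r\}$ and $\alpha_a=u_a-u_{a-1}$. Let $B_i^a$, $W^a$, $P_i^a$ be the objects that correspond to $\{u_0,\dots,u_a\}$. Asymptotic notation refers to $n\to\infty$, with all other parameters fixed.

For $a\in[r]$, let $J_i^a(x)$ be the set of letters on which $P_i^a(x,\cdot)$ depends. Let $D_i^a(x)$ be the set of indices $j$ such that one of these letters affects $O_j^\sigma(x,\cdot)$ for some $\sigma$. By locality, these sets have size $O(1)$, and for fixed $x$ each letter or index lies in $O(1)$ of them. So for all $x,a,a'$ and independent random directions $i,i'$, with probability $1-O(1/n)$ we have
\begin{equation}\label{disj}
J_i^a(x)\cap J_{i'}^{a'}(x)=\varnothing\quad\text{and}\quad D_i^a(x)\cap D_{i'}^{a'}(x)=\varnothing.
\end{equation}
An \emph{$(i,a)$-shift} of a state $z$ is obtained by resampling its letters in $J_i^a(x)$. Shifts preserve the uniform distribution.

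\medskip\noindent\textbf{Step 1: records.}
We define random variables $\pi_i^a$, $0\le a\le r$, called \emph{records}, by giving their laws $\Pi_i^a(z)$ conditionally on $Z=z$. Different records are conditionally independent given the state. Informally, $\pi_i^a$ describes an attempt to walk from $u_a$ down to $u_0$ in direction $i$.

Let $\pi_i^0$ be the indicator of $X\in B_i^0$. For $a\ge1$ we will choose a set $R_a\subset[n]$. Put $\oW^a=(W^a,\pi^{a-1}_{R_a})$, and let $\mathcal K_i^a(w)$ be the law of $\pi_i^{a-1}$ given $\oW^a=w$. To sample from $\Pi_i^a(z)$, take an $(i,a)$-shift $z'$ of $z$, and draw $w$ from the law of $\oW^a$ given $Z=z'$. The record consists of a \emph{tail}, drawn from $\mathcal K_i^a(w)$, and a \emph{head}, which lists
\[
\text{the indicator of }x\in B_i^a,\qquad D=D_i^a(x),\qquad(x_j)_{j\in D},\qquad(O_j^{\alpha_a}(z'))_{j\in D}.
\]
A record takes $n^{O(1)}$ values. We claim that the sets $R_a$ can be chosen with $|R_a|\le n^{2/3}$ so that, for some $\zeta>0$,
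\begin{align}
\E_i\,I(\pi_i^{a-1};\psi\mid\oW^a)&\le\big(2+H(\psi\mid\oW^a)\big)n^{-\zeta}\quad\text{for every }\psi,\label{indep}\\
\E\,\TV\big(\Pi_i^a(Z),\Pi_i^a(\tilde Z)\big)&\le n^{-\zeta}\quad\text{for every }a'\in[r],\label{inv}
\end{align}
where $\tilde Z$ is an $(i',a')$-shift of $Z$ and $i,i'$ are independent random directions.

We use induction on $a$, decreasing $\zeta$ at each step. For $a=0$, inequality \eqref{inv} is trivial. Let $a\ge1$, and abbreviate $\pi_j^{a-1}$ to $\pi_j$. Let $d_j$ be the left-hand side of \eqref{inv} for $a-1$ and the fixed direction $i=j$, summed over $a'$. By induction, $\E_jd_j\le n^{-\zeta}$ for some $0<\zeta\le1$. Choose $R_a$ to minimize
\[
\E_i\,H(\pi_i\mid W^a,\pi_R)+\sum_{j\in R}\big(n^{\zeta/2}d_j+n^{-\zeta/2}\big).
\]
Comparison with $R=\varnothing$ gives $|R_a|=O(\sqrt n\log n)$ and $\sum_{j\in R_a}d_j=o(1)$. Comparison with $R_a\cup R'$, where $R'$ is $n^{\zeta/4-1}$-random, gives $\E\,I(\pi_i;\pi_{R'}\mid\oW^a)\le2n^{-\zeta/4}$. By \eqref{pin}, this proves \eqref{indep} with $\zeta/4$ in place of $\zeta$.

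To prove \eqref{inv}, fix $a'$ and condition on $i'$. Given $Z$ and $\tilde Z$, couple $\pi_j\sim\Pi_j^{a-1}(Z)$ and $\tilde\pi_j\sim\Pi_j^{a-1}(\tilde Z)$ optimally, independently for different $j$. Let $w$ and $\tilde w$ be the resulting values of $\oW^a$. On average, also over $i'$, they differ in $O(1)$ positions. So by \eqref{fano}, $H(w\mid\tilde w)$ and $H(\tilde w\mid w)$ are $O(\log n)$ on average.

By \eqref{indep} and Pinsker's inequality, $\mathcal K_i^a(w)$ is at average distance $n^{-\Omega(1)}$ from the law of $\pi_i$ given $(w,\tilde w)$. The same holds for $\mathcal K_i^a(\tilde w)$ and the law of $\tilde\pi_i$ given $(w,\tilde w)$. These two conditional laws are at average distance at most $\Pr[\pi_i\ne\tilde\pi_i]\le n^{-\zeta}$. By convexity, the laws $\mathcal T_i(z)=\E[\mathcal K_i^a(\oW^a)\mid Z=z]$ satisfy
\begin{equation}\label{tails}
\E\,\TV\big(\mathcal T_i(Z),\mathcal T_i(\tilde Z)\big)\le n^{-\Omega(1)}.
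\end{equation}
Now apply $(i,a)$-shifts to $Z$ and $\tilde Z$, using the same new letters. Suppose that \eqref{disj} holds, which depends only on $X,i,i'$. Then the two heads coincide. Moreover, given $X,i,i'$, the pair of shifted states has the same law as $(Z,\tilde Z)$. The tails are drawn from $\mathcal T_i$ at the shifted states, so \eqref{tails} implies \eqref{inv}.

\medskip\noindent\textbf{Step 2: successful records.}
Call $\pi_i^r$ \emph{successful} if all the $r+1$ indicators in it equal $1$. We show that, for a random direction, this has probability at least $c_0-o(1)$.

Consider the following Markov chain of uniformly distributed states $Z^r,\dots,Z^0$. From $Z^a$, take an $(i,a)$-shift $Z'$, draw $w$ as above, and draw $Z^{a-1}$ from the law of $Z$ given $\oW^a=w$. If $i$ lies in none of the sets $R_a$, then the indicators in $\pi_i^r$ have the same joint law as the indicators of the events $X^a\in B_i^a$. This covers all but $o(n)$ directions.

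Let $\mathcal S_a$ be the event that $X^{a'}\in B_i^{a'}$ for all $a'\ge a$. By assumption, $\Pr[\mathcal S_r]\ge c_r$. Given $\mathcal S_a$, we have $1\in P_i^a(Z')$ with probability at least $\eta$, by the definition of $B_i^a$. Apply \eqref{plaus} with $\psi=\pi_{R_a}^{a-1}$, whose entropy is $o(n)$. Outside an event of probability $\eps_a$, it shows that $1\in P_i^a(Z')$ implies $\Pr[X\in B_i^{a-1}\mid\oW^a=w]\ge\beta_a$. By induction,
\[
\Pr[\mathcal S_{a-1}]\ge\beta_a(\eta c_a-\eps_a)=c_{a-1}.
\]

\medskip\noindent\textbf{Step 3: a tree of states.}
Identify $T^t$ with $\{0,\dots,r\}^t$, where the distance is $d(q,q')=\max_k|u_{q_k}-u_{q'_k}|$. We make this set into a tree with root $(r,\dots,r)$. The parent of any other point $q'$ is obtained by adding $1$ to a coordinate $q'_k<r$ for which $\alpha_{q'_k+1}$ is smallest. We call $\alpha_{q'_k+1}$ the \emph{length} of this edge.

Let $\nu_q$ be the law of $(i_1,\dots,i_t,Z,\pi_1,\dots,\pi_t)$, where the $i_k$ are independent random directions and $\pi_k$ is drawn from $\Pi_{i_k}^{q_k}(Z)$. Let $q$ be the parent of $q'$, differing from it in coordinate $k$. Put $a=q_k$ and $i=i_k$, and let $\psi$ be the list of the records other than $\pi_k$.

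Under $\nu_q$, consider the directions, the list $\psi$, the value $w$ used in sampling $\pi_k$, and the tail of $\pi_k$. By \eqref{inv}, their joint law changes by $o(1)$ if we draw $\psi$ at the shifted state instead of $Z$. After this change, given the directions, $(\psi,w)$ is distributed as $(\psi,\oW^a)$, and the tail is drawn from $\mathcal K_i^a(w)$ independently of $\psi$. The law of $(\psi,\oW^a)$ does not depend on $i$, and $H(\psi)=O(\log n)$. So by \eqref{indep} and Pinsker's inequality, our law is within $o(1)$ of the joint law of the directions, $\psi$, $\oW^a$ and $\pi_i^{a-1}$. The latter is the law that arises under $\nu_{q'}$.

Recall that $\oW^a$ includes $O^{\alpha_a}$. We conclude that $\nu_q$ and $\nu_{q'}$ can be coupled so that, with probability $1-o(1)$, the two samples and their states $z^q,z^{q'}$ satisfy the following.
\begin{itemize}
\item[(E1)] The directions and the records other than the $k$th agree, and the $k$th record at $q'$ is the tail of the $k$th record at $q$.
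\item[(E2)] If $j\notin D_i^a(x^q)$, then $O_j^{\alpha_a}(z^{q'})=O_j^{\alpha_a}(z^q)$. If $j\in D_i^a(x^q)$, then $O_j^{\alpha_a}(z^{q'})$ is the value listed in the head of the $k$th record at $q$.
\end{itemize}

Glue these couplings along the tree. With probability $1-o(1)$, properties (E1) and (E2) hold on all edges. By \eqref{disj}, with probability $1-o(1)$ the sets $D_{i_k}^{q_k}(x^q)$ with $q_k\ge1$ are pairwise disjoint at every node $q$. At the root, the pairs $(i_k,\pi_k)$ are independent and identically distributed given $Z$. By Step~2 and Jensen's inequality, all $t$ records are thus successful with probability at least $c_0^t-o(1)$. Fix an outcome for which all these events occur.

\medskip\noindent\textbf{Step 4: the map $q\mapsto x^q$ is an isometry.}
By (E1), the $k$th record at $q$ depends only on $k$ and $q_k$. Success gives $x^q_{i_k}=u_{q_k}$ for all $q$ and $k$, so $\|x^q-x^{q'}\|_\infty\ge d(q,q')$. It remains to show that every coordinate $x_j^q$ is a $1$-Lipschitz function of $q$.

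The set $D_{k,a}=D_{i_k}^a(x^q)$ is the same for all $q$ with $q_k=a$, because it is listed in the head. Such sets with different $k$ are disjoint. Fix $j$, and choose $k$ so that $j$ lies in no $D_{k',a}$ with $k'\ne k$. Call $a\in[r]$ a \emph{cut} if $j\in D_{k,a}$. For a cut $a$, the head lists a number $y_a$ such that $x_j^q=y_a$ whenever $q_k=a$. It also lists a value $o_a$ that $O_j^{\alpha_a}$ takes at a state whose $j$th coordinate is $y_a$.

For $\tau\in\Sigma$, the \emph{$\tau$-ascent} from $q$ follows the edges towards the root for as long as their length is at most $\tau$. By the choice of parents, it raises each coordinate until that coordinate equals $r$ or the next gap of $T$ exceeds $\tau$. By (E2) and \eqref{nest}, the value of $O_j^\tau$ stays constant along the ascent until the $k$th coordinate first steps up to a cut $a$. If this happens, then that constant value is the one determined by $o_a$. We draw two conclusions.
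\begin{itemize}
\item[(i)] If $q_k\le q_k'$ and there is no cut in $(q_k,q_k']$, then $|x_j^q-x_j^{q'}|\le d(q,q')$. Indeed, for $\tau=d(q,q')$ the two $\tau$-ascents end at the same point and step up to the same cuts. So $O_j^\tau(z^q)=O_j^\tau(z^{q'})$, and \eqref{nest} applies.
\item[(ii)] If $a$ is the least cut greater than $q_k$, then $|x_j^q-y_a|\le u_a-u_{q_k}$. Indeed, for $\tau=u_a-u_{q_k}$ the $\tau$-ascent from $q$ steps up to $a$. So $O_j^\tau(z^q)$ is determined by $o_a$, and \eqref{nest} applies.
\end{itemize}
Finally, suppose that $(q_k,q'_k]$ contains cuts $a_1<\dots<a_m$. Apply (ii) to each consecutive pair in the sequence $x_j^q,y_{a_1},\dots,y_{a_m}$. Apply (i) to $q'$ and the point obtained from $q'$ by changing its $k$th coordinate to $a_m$. Adding these inequalities gives $|x_j^q-x_j^{q'}|\le u_{q_k'}-u_{q_k}\le d(q,q')$. So the points $x^q$ form a copy of $T^t$ in $A$. \qed

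\section{The proof of Theorem \ref{T1}}\label{sec3}

We first express $\delta(\M)$ through finite sets. For a finite nonempty $S\subset\R$, let $\mathrm{ex}(S)\ge1$ be the largest size of an $\M$-avoiding subset of $S$.

\begin{Lemma}\label{L3}
We have $\delta(\M)=\inf_S\mathrm{ex}(S)/|S|$.
\end{Lemma}
\begin{proof}
Denote the infimum by $\delta^*$. A random translate of a periodic set of density $d$ meets $S$ in $d|S|$ points on average, so $\delta(\M)\le\delta^*$.

For the converse, fix $\eps>0$. For each finite $F\subset\R$ there is a finite $B\subset\R$ with $|B\cup(B-F)|\le(1+\eps)|B|$: take a large box in the free abelian group generated by $F$. Choose such a $B$ for the set $\Gamma$ of positive distances of $\M$.

Let $\Xi$ be a Poisson process on $\R$ of intensity $\lambda$, and let $\phi(u)$ be the largest element of $\Xi+B$ not exceeding $u$. Call $u$ \emph{good} if $\phi(u+s)=\phi(u)+s$ for all $s\in\Gamma$. If $\zeta(v)$ denotes the distance from $v$ to the nearest point of $\Xi$ on its left, then
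\[
(u+s)-\phi(u+s)=\min_{b\in B-s}\zeta(u-b)\qquad\text{for }s\in\Gamma\cup\{0\}.
\]
As $\lambda\to\infty$, the variables $\lambda\zeta(u-b)$, $b\in B\cup(B-\Gamma)$, converge to independent standard exponential variables. So for large $\lambda$, with probability $1-O(\eps)$ the smallest of them corresponds to a point $b$ that lies in all the sets $B-s$. In this case $u$ is good. Fix a large $N$, and fix $\Xi$ so that good points fill a proportion $1-O(\eps)$ of $[0,N]$.

The set $F=\phi([0,N])$ is finite. Choose $S$ with $|S-F|\le(1+\eps)|S|$ and an $\M$-avoiding $U_1\subset S$ with $|U_1|\ge\delta^*|S|$. For a uniformly random $s\in S-F$, each point of $F$ lies in $U_1-s$ with probability at least $\delta^*/(1+\eps)$. Hence, for some $s$, the set
\[
U_0=\{u\in[0,N]:u\text{ is good and }\phi(u)\in U_1-s\}
\]
has measure at least $(\delta^*-O(\eps))N$. It is a finite union of intervals.

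Since $\phi$ is monotone, on good points it preserves both the relations $u\le v+s'$ and the relations $u=v+s'$ for all $s'\in\Gamma$. So composition with $\phi$ turns a $1$-Lipschitz map $M\to U_0$ that preserves some distance into a map $M\to U_1-s$ with the same properties. Thus $U_0$ is $\M$-avoiding, and so is the periodic set $U_0+(N+2\max\Gamma)\Z$. Letting $N\to\infty$ and $\eps\to0$ gives $\delta(\M)\ge\delta^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For the lower bound, fix a finite $S\subset\R$, and put $r=\mathrm{ex}(S)$ and $t=\binom{|M|}2$. No subset $T\subset S$ of size $r+1$ is $\M$-avoiding, so each such $T^t$ contains a copy of $\M$. By Theorem~\ref{T2}, a color class without a copy of $\M$ meets $S^n$ in at most $(r+o(1))^n$ points. Hence $\chi(\R^n_\infty;\M)\ge(|S|/r+o(1))^n$, and Lemma~\ref{L3} completes the proof of this bound.

For the upper bound, we use the random covering argument of Erd\H os and Rogers \cite{ER}, as in \cite{KS,FKS}. The density $\delta(\M)$ is positive, since short and widely spaced intervals form an $\M$-avoiding set. Take a periodic $\M$-avoiding set $U$ of density $d$ close to $\delta(\M)$. After shrinking it slightly, we may divide the period into $m$ equal half-open cells so that $U$ is a union of cells. It then corresponds to a set $U'\subset\Z_m$ of density $d$.

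If $s>d^{-n}n\log m$, then $m^n(1-d^n)^s<1$. So $s$ random translates of $(U')^n$ cover $\Z_m^n$ with positive probability. The corresponding translates of $U^n$ cover $\R^n$, and none of them contains a copy of $\M$. Thus $\chi(\R^n_\infty;\M)\le d^{-n}n\log m+1$.
\end{proof}

\section{Explicit bounds}\label{sec4}

\begin{proof}[Proof of Corollary~\ref{C1}]
For each $y\in M$, the map $\rho(y,\cdot)$ is $1$-Lipschitz and preserves all distances from $y$. So an $\M$-avoiding set contains no translate of the image of one of these maps. That image has at most $k$ points, and averaging over translates gives $\delta(\M)\le1-1/k$. The set $[0,k-1)+k\Z$ attains this bound for $\{0,\dots,k-1\}$, in agreement with \cite{KS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Some power of $U$ contains a copy of $\M_1\times\M_2$ if and only if some power contains a copy of $\M_1$ and some power contains a copy of $\M_2$. Hence $\delta(\M_1\times\M_2)=\max\{\delta(\M_1),\delta(\M_2)\}$.
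\end{proof}

As an example of a direct computation, we show that the general upper bound of \cite{KS} is tight for a range of non-degenerate triangles.

\begin{Corollary}
Let $\M$ be a triangle with sides $a\le b<c\le\min\{2a,3b/2\}$. Then $\chi_\M=1+b/c$.
\end{Corollary}
\begin{proof}
The image of a $1$-Lipschitz map from $\M$ to $[0,c)+(b+c)\Z$ lies in a single interval. So this set is $\M$-avoiding, and $\delta(\M)\ge c/(b+c)$.

Conversely, let $U$ be a periodic $\M$-avoiding set of density $d>1/2$. It contains two points at distance $a$ and two points at distance $b$. Sending two vertices to the same point, we obtain $1$-Lipschitz maps to $U$ that preserve either of the two shorter sides. So no such map preserves the side $c$.

Put $w=c-b$ and $E=U\cap(U-c)$. The density of $E$ is at least $2d-1$. For $u\in E$, the set $U$ misses $u+[w,a]$ and $u+[c-a,b]$, whose union is $u+[w,b]$. In particular, no distance in $E$ lies in $[w,b]$. Since $2w\le b$, the set $E$ splits into clusters of diameter at most $w$, at distance at least $b$ from one another.

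A cluster $E_0$ of measure $y\le w$ yields the set $E_0+[w,b]$ outside $U$, which has measure at least $y+b-w\ge yb/w$. These sets are disjoint for different clusters. Therefore $1-d\ge(2d-1)b/w$, that is, $d\le c/(b+c)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec5}

Theorem~\ref{T1} reduces the growth rate to a problem on the line, but it does not give a closed formula for $\delta(\M)$. For batons this is already a difficult covering problem, see \cite{FKS}. It would be interesting to compute $\delta(\M)$ for all non-degenerate triangles.

Our proof also gives only a very weak bound on the term $o(1)$ in Theorem~\ref{T2}. For $t=1$ the exact bound is $r^n$, and for powers of an arithmetic progression the chromatic number is known up to a polynomial factor \cite{FKS}. This suggests the following question.

\begin{prb}
Can the bound in Theorem~\ref{T2} be improved to $n^{O(1)}r^n$, or at least to $n^{O(\log n)}r^n$?
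\end{prb}

\end{document}
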